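\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\term}[1]{{\textit{\textbf{#1}}}}

\title[Doob's theorem by lattice operations]{A Proof of Doob's Theorem in Vector Lattices by Lattice Operations Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A sequence $(z_n)$ in a vector lattice $X$ is uo-Cauchy if $\abs{z_i-z_j}\wedge w$ tends to $0$ in order for every $w\in X_+$. Gao and Xanthos proved that a submartingale relative to an abstract bistochastic filtration is uo-Cauchy whenever its positive parts have bounded expectations. Their proof represents the lattice on a probability space and applies Doob's convergence theorem there. We deduce the result directly from two elementary inequalities for finite suprema and infima. No representation theorem, band projection, stopping time or upcrossing is used, and Doob's theorem is obtained as a special case. The argument does not need a weak unit.
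\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a vector lattice. We write $x_\alpha\xrightarrow{o}x$, and speak of \term{order convergence}, when there is a net decreasing to $0$ each of whose terms dominates $\abs{x_\alpha-x}$ for all large $\alpha$. The net $(x_\alpha)$ \term{uo-converges} to $x$ when $\abs{x_\alpha-x}\wedge w\xrightarrow{o}0$ for every $w\in X_+$, and it is \term{uo-Cauchy} when the double net of its differences uo-converges to $0$. For sequences in $L_1(P)$, the last condition means almost sure convergence to a finite limit. It is therefore the natural conclusion for a measure-free martingale convergence theorem.

Such theorems go back to DeMarr~\cite{dem}. Working with conditions on the filtration that originate in \cite{klw05}, Gao and Xanthos obtained the following version, which contains Doob's theorem and is the central martingale result of \cite{gx}. The terminology is recalled in Section~2.

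\begin{theorem}[{\cite[Theorem~5.6]{gx}}]\label{gx}
Suppose that a filtration $(E_n)$ on an order complete vector lattice satisfies $E_1x_0=x_0$ and $\varphi\circ E_1=\varphi$, where $x_0$ is a weak unit and $\varphi$ is a strictly positive order continuous functional. Then every submartingale $(z_n)$ with $\sup_n\varphi(z_n^+)<\infty$ is uo-Cauchy, and every order bounded submartingale converges in order.
\end{theorem}

The proof in \cite{gx} is a reduction that rests on five other results. The lattice is an ideal in its completion under the norm $\varphi(\abs{\cdot})$. This completion is an $L_1$-space by Kakutani's theorem. The $E_n$ become conditional expectations by Douglas' theorem. Doob's theorem then gives almost sure convergence, and a lemma on uo-convergence in ideals carries the conclusion back. The last step was extended to regular sublattices in \cite{gtx}. Another approach to abstract martingales, due to Kuo, Labuschagne and Watson~\cite{klw06}, avoids representations by developing stopping times and upcrossings in terms of band projections. More recently, Dobrick~\cite{dob} applied a Banach principle for vector lattices to sequences of conditional expectations on $L_1$, with Doob's maximal inequality as an input.

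In this note we prove Theorem~\ref{gx} without any of these tools. The idea is as follows. A sequence that oscillates must pass well beyond one of finitely many fixed levels, on both sides, unless it is very large (Lemma~\ref{grid}). Oscillation about a level $y$ between times $n$ and $N$ is controlled by the increase of $\varphi\big((z_k-y)^+\big)$ from $k=n$ to $k=N$ (Lemma~\ref{max}). This increase tends to $0$, because a bounded monotone sequence of numbers converges. Section~2 contains the first lemma. Section~3 contains the second lemma and the theorem, now without a weak unit (Theorem~\ref{main}). There we also recover the applications to KB-spaces and to $L_1(\Omega;F)$ given in \cite{gx}. No result of \cite{gx} is assumed.

Several of the ideas have classical sources. Lemma~\ref{max} is a lattice variant of Doob's inequalities for the maximum and the minimum of a submartingale \cite[Chapter~VII, Theorem~3.2]{doob}. Its proof works with running maxima in place of stopping times, in the spirit of Garsia's proof of the maximal ergodic theorem~\cite{gar} and of the pathwise arguments in \cite{abpst,gus}. Proofs of almost sure convergence that avoid upcrossings appear in \cite{isaac,chen}. Controlling oscillation by the growth of the expectation of a convex function is the method of constructive martingale theory; see \cite{bis} and \cite[Chapter~8]{chan}. What seems to be new is the form of the two lemmas. They involve no indicator functions or products, and so they can be stated, proved and combined in an arbitrary vector lattice.

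\section{Preliminaries}

\subsection{Some basic definitions}
Our terminology for vector and Banach lattices follows \cite{ab}. A positive functional $\varphi$ on $X$ is \term{strictly positive} if $\varphi(x)>0$ whenever $x>0$, and \term{order continuous} if $x_\alpha\uparrow x$ implies $\varphi(x_\alpha)\to\varphi(x)$. The lattice $X$ is \term{$\sigma$-order complete} if each order bounded sequence has a supremum. We use the distributive law $(\sup_k x_k)\wedge y=\sup_k(x_k\wedge y)$ without comment. The same goes for the inequality $E(x\vee y)\geq Ex\vee Ey$ for a positive operator $E$.

Positive operators $E_1,E_2,\dots$ on $X$ form a \term{filtration} if $E_nE_m=E_{\min(n,m)}$ for all $n$ and $m$. Thus each $E_n$ is a projection, and the ranges $R_n=\{x:E_nx=x\}$ increase with $n$. A \term{submartingale} is a sequence of vectors $z_n\in R_n$ such that $z_n\leq E_nz_m$ whenever $n\leq m$.

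\emph{From now on, $(E_n)$ is a filtration on a vector lattice $X$, and $\varphi$ is a strictly positive order continuous functional on $X$ with $\varphi\circ E_1=\varphi$.} Since $E_1E_n=E_1$, we have $\varphi\circ E_n=\varphi$ for all $n$. The following fact is well known.

\begin{lemma}\label{range}
Each $R_n$ is a vector sublattice of $X$.
\end{lemma}

\begin{proof}
If $x\in R_n$, then $E_n\abs{x}-\abs{x}$ is positive and is annihilated by $\varphi$. Hence it is $0$.
\end{proof}

\subsection{A lattice inequality}
We need the standard principle that an inequality between two expressions built from finitely many linear and lattice operations holds in every vector lattice once it holds in $\mathbb{R}$ (cf.~\cite[Section~1.d]{lt}).\footnote{Here is a proof. By the distributive laws, the inequality can be rewritten as $\bigvee_i\bigwedge_j\ell_{ij}\leq0$ with finitely many linear forms $\ell_{ij}$. Suppose that it holds for real arguments, and fix $i$. The forms $\ell_{ij}$ are never all strictly positive at the same point. By separation in finite dimensions, some convex combination $\sum_j\lambda_j\ell_{ij}$ is the zero form. Hence $\bigwedge_j\ell_{ij}\leq\sum_j\lambda_j\ell_{ij}=0$ in any vector lattice.}
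For $s,y,t\in X$, put
$$T(s,y,t)=(y-s)^+\wedge(t-y)^+.$$
For real numbers, this is the distance from $y$ to the complement of the interval $(s,t)$.

\begin{lemma}\label{grid}
For every $\varepsilon>0$ there is a finite set $A\subset\mathbb{R}$ such that, for all $m,z,M\in X$ and $e\in X_+$,
$$(M-m)\wedge e\leq\varepsilon\big(6e+\abs{z}\big)+\frac1\varepsilon\sum_{a\in A}\big(T(m,ae,z)+T(z,ae,M)\big).$$
\end{lemma}

\begin{proof}
Let $A=\{a\in\varepsilon\mathbb{Z}:\abs{a}\leq\varepsilon^{-1}+2\varepsilon\}$. By the principle above, applied with $\abs{e}$ written for $e$, we may assume that $X=\mathbb{R}$. The case $e=0$ is trivial, so by homogeneity we may take $e=1$. There is nothing to prove unless $\abs{z}<\varepsilon^{-1}$ and $M-m>6\varepsilon$. Then $M-z>3\varepsilon$ or $z-m>3\varepsilon$. In the first case there is a point $a\in A$ in $[z+\varepsilon,z+2\varepsilon]$, and $T(z,a,M)\geq\varepsilon$. In the second there is a point $a\in A$ in $[z-2\varepsilon,z-\varepsilon]$, and $T(m,a,z)\geq\varepsilon$. In both cases the right-hand side is at least $1$.
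\end{proof}

\section{Convergence of Submartingales}

Given a submartingale $(z_n)$ and indices $n\leq N$, we write
$$M_{n,N}=\bigvee_{k=n}^Nz_k,\qquad m_{n,N}=\bigwedge_{k=n}^Nz_k,\qquad r_{n,N}=M_{n,N}-m_{n,N}.$$
The oscillation $r_{n,N}$ increases with $N$, decreases with $n$, and dominates $\abs{z_i-z_j}$ for $n\leq i,j\leq N$.

\subsection{A maximal inequality}

\begin{lemma}\label{max}
Let $(z_n)$ be a submartingale, let $n\leq N$, and let $y\in R_n$. Then each of $\varphi\big(T(z_N,y,M_{n,N})\big)$ and $\varphi\big(T(m_{n,N},y,z_N)\big)$ is at most
$$\varphi\big((z_N-y)^+\big)-\varphi\big((z_n-y)^+\big).$$
\end{lemma}

\begin{proof}
For $k\geq n$, put $x_k=z_k-y$ and
$$u_k=\bigvee_{j=n}^kx_j^+=(M_{n,k}-y)^+,\qquad v_k=\bigvee_{j=n}^kx_j^-=(y-m_{n,k})^+.$$
Then $E_kx_{k+1}\geq x_k$, and $u_k,v_k\in R_k$ by Lemma~\ref{range}. Consider
\begin{align*}
p_k&=x_k^+-(x_k^-\wedge u_k)=x_k\vee(-u_k),\\
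q_k&=x_k^+-(x_k^+\wedge v_k)=(x_k-v_k)^+.
\end{align*}
In each line the second equality is an identity, valid with any positive vector in place of $u_k$ or $v_k$. Since $x_{k+1}^+\wedge x_{k+1}^-=0$, we have
$$x_{k+1}^-\wedge u_{k+1}=x_{k+1}^-\wedge u_k,\qquad x_{k+1}^+\wedge v_{k+1}=x_{k+1}^+\wedge v_k.$$
So $p_{k+1}$ and $q_{k+1}$ can be computed with $u_k$ and $v_k$, which $E_k$ fixes. Hence
\begin{align*}
E_kp_{k+1}&=E_k\big(x_{k+1}\vee(-u_k)\big)\geq x_k\vee(-u_k)=p_k,\\
E_kq_{k+1}&=E_k\big((x_{k+1}-v_k)^+\big)\geq(x_k-v_k)^+=q_k.
\end{align*}
It follows that $\varphi(p_k)$ and $\varphi(q_k)$ increase with $k$. As $p_n=q_n=x_n^+$, both $\varphi(x_N^-\wedge u_N)$ and $\varphi(x_N^+\wedge v_N)$ are at most $\varphi(x_N^+)-\varphi(x_n^+)$. This is the assertion.
\end{proof}

\subsection{The convergence theorem}
The next result contains Theorem~\ref{gx}.

\begin{theorem}\label{main}
Let $(E_n)$ be a filtration on a $\sigma$-order complete vector lattice $X$, and let $\varphi$ be a strictly positive order continuous functional with $\varphi\circ E_1=\varphi$. Then every submartingale $(z_n)$ with $\sup_n\varphi(z_n^+)<\infty$ is uo-Cauchy, and every order bounded submartingale converges in order.
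\end{theorem}

\begin{proof}
We have $\varphi(z_n)=\varphi(E_1z_n)\geq\varphi(z_1)$ and $\abs{z_n}=2z_n^+-z_n$, so that $C:=\sup_n\varphi(\abs{z_n})$ is finite. Fix $w\in X_+$ and put
$$d_n=\sup_{N\geq n}(r_{n,N}\wedge w),\qquad d=\inf_nd_n.$$
Then $d_n\downarrow d$, and $\abs{z_i-z_j}\wedge w\leq d_n$ for $i,j\geq n$. Thus we have to show that $d=0$. Since $0\leq d\leq d_n\leq w$,
\begin{equation}\label{up}
\sup_{N\geq n}(r_{n,N}\wedge d)=d\qquad\text{for every }n.
\end{equation}

Fix an index $l$ and put $e=\abs{z_l}\in R_l$. Let $\varepsilon>0$, take $A$ from Lemma~\ref{grid}, and set
$$g_n=\sum_{a\in A}\varphi\big((z_n-ae)^+\big),\qquad n\geq l.$$
This sequence is bounded, and it is increasing by Lemma~\ref{max}. Let $g$ be its supremum. For $l\leq n\leq N$, we apply Lemma~\ref{grid} to $m_{n,N}$, $z_N$, $M_{n,N}$, and then Lemma~\ref{max} to each level $y=ae$. The result is
$$\varphi(r_{n,N}\wedge e)\leq\varepsilon\big(6\varphi(e)+C\big)+\frac2\varepsilon(g-g_n).$$
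By \eqref{up}, $r_{n,N}\wedge d\wedge e\uparrow d\wedge e$ as $N\to\infty$. Since $\varphi$ is order continuous, $\varphi(d\wedge e)$ satisfies the same bound. Letting first $n\to\infty$ and then $\varepsilon\to0$, we get $\varphi(d\wedge e)=0$.

Hence $d\wedge\abs{z_l}=0$ for every $l$. As $r_{1,N}\leq2\sum_{l=1}^N\abs{z_l}$, it follows that $r_{1,N}\wedge d=0$ for all $N$. Now \eqref{up} gives $d=0$.

Finally, if $\abs{z_n}\leq b$ for all $n$, then $\varphi(z_n^+)\leq\varphi(b)$, and the above applies with $w=2b$. It gives $\abs{z_j-z_n}\leq d_n$ for $j\geq n$. Therefore $z=\inf_k\sup_{j\geq k}z_j$ satisfies $\abs{z-z_n}\leq d_n\downarrow0$.
\end{proof}

\begin{remark}
The uo-Cauchy assertion holds without any completeness assumption. Indeed, let $D_n$ be the set of upper bounds of $\{r_{n,N}\wedge w:N\geq n\}$. The set $D=\bigcup_nD_n$ is directed downward, so it is enough to show that every lower bound $d\geq0$ of $D$ vanishes. The proof above does this once \eqref{up} is known. To check \eqref{up}, fix $n$ and suppose that $h\geq0$ and $r_{n,N}\wedge d\leq d-h$ for all $N\geq n$. For $b\in D_n$ we get
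$$r_{n,N}\wedge w\leq r_{n,N}\wedge b\leq(r_{n,N}\wedge d)+(b-d)\leq b-h,$$
so $b-h\in D_n$. Starting from $b=w$, we obtain $kh\leq w$ for all $k$. Thus $\varphi(h)=0$ and $h=0$.
\end{remark}

\begin{remark}
The proofs are unchanged if $\varphi$ is a strictly positive order continuous operator into a $\sigma$-order complete vector lattice, with $\varphi\circ E_1=\varphi$ and $(\varphi(z_n^+))$ order bounded. In particular, one may take $\varphi=E_1$ when $E_1$ is a strictly positive conditional expectation in the sense of \cite{klw05}. No scalar functional is then required.
\end{remark}

\subsection{Submartingales in Banach lattices}
We close with two consequences drawn in \cite{gx}. For the first, recall that a KB-space is order continuous, hence order complete, and that its norm bounded increasing positive nets converge in norm. The truncation argument used below is known; cf.~\cite[Theorem~4.7]{gx}, \cite[Proposition~3.1]{glx} and \cite{azo}.

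\begin{corollary}
Suppose that the lattice $X$ in Theorem~\ref{main} is a KB-space. Then each submartingale with $\sup_n\norm{z_n}<\infty$ has a uo-limit in $X$.
\end{corollary}

\begin{proof}
Positive functionals on $X$ are bounded, so $(z_n)$ is uo-Cauchy. Hence so are $(z_n^+)$ and $(z_n^-)$. It suffices to find a uo-limit for $(x_n)$, where $(x_n)$ is either of these two sequences. Let $w\in X_+$. Since $\abs{x_i\wedge w-x_j\wedge w}\leq\abs{x_i-x_j}\wedge w$, the order bounded sequence $(x_n\wedge w)$ is order Cauchy. So it converges in order, and in norm, to some $y_w$. The net $(y_w)_{w\in X_+}$ is increasing and norm bounded, and thus has a norm limit $y$. From $y_v\wedge w=y_w$ for $v\geq w$ we get $y\wedge w=y_w$. In particular $y_{y+w}=y$, and therefore
\[\abs{x_n-y}\wedge w\leq\abs{x_n\wedge(y+w)-y}\xrightarrow{o}0.\qedhere\]
\end{proof}

For the second, let $(\Omega,P)$ be a probability space and $F$ an order continuous Banach lattice with a weak unit $x_0$. We use two standard facts: $L_1(\Omega;F)$ is order continuous, and $F$ carries a strictly positive functional $x^*$ (cf.~\cite[Theorem~4.15]{ab}).

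\begin{corollary}
Let $(z_n)$ be a norm bounded submartingale in $L_1(\Omega;F)$ relative to an increasing sequence of $\sigma$-fields. Then $(z_n(\omega))$ is uo-Cauchy in $F$ for almost every $\omega$.
\end{corollary}

\begin{proof}
The functional $\varphi(f)=x^*\big(\int f\,\mathrm{d}P\big)$ is strictly positive, order continuous and preserved by conditional expectations. Hence Theorem~\ref{main} applies. In its proof, take $w$ to be the constant function $x_0$. In $L_1(\Omega;F)$, an order convergent monotone sequence converges in norm, and so almost surely along a subsequence. Thus, for almost every $\omega$,
$$\sup_{N\geq n}\big(r_{n,N}(\omega)\wedge x_0\big)=d_n(\omega)\downarrow0.$$
Fix such an $\omega$, and let $y\in F_+$. The vector $s=\inf_n\sup_{N\geq n}\big(r_{n,N}(\omega)\wedge y\big)$ satisfies $0\leq s\wedge x_0\leq d_n(\omega)$ for all $n$. Since $x_0$ is a weak unit, $s=0$.
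\end{proof}

The case $F=\mathbb{R}$ is Doob's almost sure convergence theorem.

\end{document}
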